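\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}

\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}
\def\deg {{\rm deg}}

\begin{document}
\title{Dynamic colorings of graphs with given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A proper coloring of a graph is $r$-dynamic if every vertex $v$ has at least $\min\{r,\deg(v)\}$ different colors on its neighbors.
We prove that for all $\Delta>r\geq 3$, every connected graph of maximum degree $\Delta$ has an $r$-dynamic coloring from any lists of size $(r-1)\Delta+1$.
Jendrol' and Onderko (Discrete Appl. Math. 332 (2023)) conjectured this bound for ordinary colorings of bipartite graphs.
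The bound is sharp, and when $r\geq 4$ and $\Delta\geq r+3$, or $r=3$ and $\Delta\geq 10$, we show that only incidence graphs of Steiner systems attain it.
For each fixed $r$, a coloring from lists of size $(r-1)\Delta+1$ can be found in linear time.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, unless they are called multigraphs.
A coloring of the vertices of a graph is {\em proper} if the two ends of each edge have different colors.
Many problems ask in addition that each neighborhood contain several colors.
The strongest such demand is that no color be repeated in any neighborhood, which amounts to properly coloring the square of the graph.

Montgomery (2001, \cite{M01}) introduced a scale of conditions between these two.
A proper coloring is {\em $r$-dynamic}, or {\em $r$-hued}, if at least $\min\{r,\deg(v)\}$ colors appear on the neighbors of each vertex $v$.
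The least number of colors in an $r$-dynamic coloring of $G$ is denoted by $\chi_r(G)$.
See \cite{CFLX22} for a survey.
If $G$ has maximum degree $\Delta$ and $r\geq \Delta$, then $\chi_r(G)$ is just the chromatic number of the square of $G$, so we concentrate on the range $r<\Delta$.

Given a list $L(v)$ of colors for each vertex $v$, an {\em $L$-coloring} is a coloring in which each $v$ takes its color from $L(v)$.
A graph is {\em $k$-choosable} (respectively, {\em $r$-dynamically $k$-choosable}) if it has a proper (respectively, $r$-dynamic) $L$-coloring whenever all lists have size at least $k$.
For $r=1$, the best bound in terms of $\Delta$ is the list version of Brooks' Theorem, due to Erd\H{o}s, Rubin, and Taylor \cite{ERT79} and to Vizing \cite{V76}.

\begin{theorem} \label{list Brooks}
Let $k\geq 3$. A graph of maximum degree at most $k$ that does not contain $K_{k+1}$ is $k$-choosable.
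\end{theorem}

The case $r=2$ is also understood.
Lai, Montgomery, and Poon \cite{LMP03} proved that $\chi_2(G)\leq \Delta+1$ for connected graphs with $\Delta\geq 3$, and Akbari, Ghanbari, and Jahanbekam \cite{AGJ09} extended this to lists.
For general $r$, Jahanbekam, Kim, O, and West \cite{JKOW16} obtained $\chi_r(G)\leq r\Delta+1$ by a greedy argument.
Jendrol' and Onderko \cite{JO23} improved this to $(r-1)(\Delta+1)+2$.
Cho, Choi, Kwon, and Park \cite{CCKP25} proved the bound $r\Delta-1$ for $2\leq r<\Delta$, which is better when $\Delta=r+1$.
To our knowledge, these are the best general bounds known for $3\leq r<\Delta$.

Lower bounds come from designs.
A {\em Steiner system} $S(2,r,n)$ is a set of $n$ points with a family of $r$-element blocks such that any two points lie in exactly one block.
If $n=(r-1)\Delta+1$ and $\Delta\geq r$, then its point-block incidence graph has maximum degree $\Delta$, and an $r$-dynamic coloring of this graph gives all $n$ points different colors.
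Jendrol' and Onderko \cite{JO23} gave bipartite graphs with $\chi_r(G)=(r-1)\Delta+1$ for $2\leq r\leq 9$ and infinitely many $\Delta$, and they conjectured that no bipartite graph needs more colors.
We prove their bound throughout the range $3\leq r<\Delta$, for lists, and without assuming that the graph is bipartite.
In fact, the size of each list only has to depend on the degree of its own vertex.

\begin{theorem} \label{main}
Let $r\geq 3$, and let $G$ be a connected graph that is not $r$-regular.
Suppose that $|L(v)|\geq r^2$ for every vertex $v$ of degree $r$, and $|L(v)|\geq (r-1)\deg(v)+1$ for every other vertex $v$.
Then $G$ has an $r$-dynamic $L$-coloring.
\end{theorem}

Since $(r-1)\Delta+1\geq r^2$ when $\Delta>r$, we obtain the following.

\begin{corollary} \label{bound}
If $\Delta>r\geq 3$, then every connected graph of maximum degree $\Delta$ is $r$-dynamically $((r-1)\Delta+1)$-choosable.
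\end{corollary}

The Petersen graph, with $r=3$, shows that $r$-regular graphs must be excluded in Theorem \ref{main}.
Our second theorem describes the graphs for which Corollary \ref{bound} is tight, provided that $\Delta$ is not too close to $r$.

\begin{theorem} \label{equality}
Suppose that $r\geq 4$ and $\Delta\geq r+3$, or that $r=3$ and $\Delta\geq 10$.
A connected graph of maximum degree $\Delta$ is $r$-dynamically $(r-1)\Delta$-choosable if and only if it is not the incidence graph of a Steiner system $S(2,r,(r-1)\Delta+1)$.
\end{theorem}

Such a system can exist only if $r$ divides $\Delta(\Delta-1)$, and by a theorem of Wilson \cite{W75} this condition is sufficient when $\Delta$ is large in terms of $r$.
So Corollary \ref{bound} is sharp for every $r$ and infinitely many $\Delta$.

Corollary \ref{bound} also closes a gap in \cite{CCKP25}.
A proper coloring is {\em $h$-conflict-free} if at least $\min\{h,\deg(v)\}$ colors appear exactly once on the neighbors of each vertex $v$.
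For graphs of maximum degree $\Delta$, being $(\Delta-2)$-conflict-free is the same as being $(\Delta-1)$-dynamic.
Cho et al.\ showed that $\Delta^2-\Delta-1$ colors suffice for such a coloring, and that $(\Delta-1)^2$ colors can be necessary when $\Delta-1$ is a prime power.
Taking $r=\Delta-1$ shows that their examples are extremal.

\begin{corollary} \label{pcf}
Every connected graph of maximum degree $\Delta\geq 4$ has a proper $(\Delta-2)$-conflict-free coloring from any lists of size $(\Delta-1)^2$.
\end{corollary}

The case $\Delta=3$ of this statement follows from the theorem of Liu and Yu \cite{LY13} on linear colorings of subcubic graphs, together with a direct check of $K_{3,3}$, and our method comes from their proof.
They strengthen their induction so that a vertex with one deleted neighbor already sees two colors, and so places no extra restriction on that neighbor.
When they color a deleted cycle, each vertex of the cycle needs help from only one of its two neighbors on the cycle, and an orientation of the cycle decides which one.
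We use the same idea at every vertex of degree greater than $r$.
Such a vertex needs help from only one of two designated neighbors and leaves the other free.
The designated pairs form a multigraph, and a balanced orientation of it makes all the choices at once.

Two questions are left open.
The bound of Jendrol' and Onderko is trivial for $r>\Delta$, but for $r=\Delta$ it is a statement about squares of bipartite graphs.
That statement fails for $C_4$, and we do not decide it for $\Delta\geq 3$.
We also do not determine the extremal graphs outside the range of Theorem \ref{equality}.

\section{Proof of Theorem \ref{main}}

We write $N(v)$ for the set of neighbors of $v$ in $G$.
Degrees and neighbors refer to $G$ unless another graph is named.

A {\em selection} $S$ assigns to each vertex $w$ a set $S(w)\subseteq N(w)$ of size $\min\{r,\deg(w)\}$.
Let $G_S$ be the graph obtained from $G$ by making every $S(w)$ a clique.
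Then every proper coloring of $G_S$ is an $r$-dynamic coloring of $G$.
For a vertex $u$ and $w\in N(u)$, define
\[
D(u,w)=\begin{cases}
\{w\}\cup (S(w)-\{u\}) & \mbox{if } u\in S(w),\\
\{w\} & \mbox{otherwise.}
\end{cases}
\]
The neighborhood of $u$ in $G_S$ is the union of the sets $D(u,w)$ over $w\in N(u)$, and each of these sets has size at most $r$.

We need the following standard fact.
The in-degree and out-degree of a node $x$ are denoted by $d^-(x)$ and $d^+(x)$, and a loop contributes one to each.

\begin{lemma} \label{orient}
Let $M$ be a multigraph, possibly with loops, and let $\rho$ be a node of $M$.
Then $M$ has an orientation such that $d^-(\rho)\leq d^+(\rho)$, and $d^-(x)\leq d^+(x)+1$ for every node $x$.
\end{lemma}

\begin{pf}
Join a new node to all nodes of odd degree, orient each component along an Euler tour, and delete the new node.
Now $|d^-(x)-d^+(x)|\leq 1$ for every $x$.
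If $d^-(\rho)>d^+(\rho)$, then reverse all edges.
\end{pf}

\bigskip

For the remainder of this section, $r$, $G$ and $L$ are as in Theorem \ref{main}.
Let $R$ be the set of vertices of degree exactly $r$, and fix a vertex $\rho\notin R$.
A {\em piece} is the vertex set of a component of $G[R]$.
A piece is {\em doubled} if it contains two neighbors of some vertex of degree greater than $r$.

We order $V(G)$ as follows.
The vertices outside $R$ come first, in order of nonincreasing distance from $\rho$ in $G$.
The pieces follow, one after another, with the doubled pieces last.
The order inside each piece is arbitrary.

For each vertex $w$ with $\deg(w)>r$, we define a pair $P(w)\subseteq N(w)$.
If some piece contains two neighbors of $w$, then $P(w)$ consists of two neighbors of $w$ in the last such piece.
Otherwise, $P(w)$ consists of the last two neighbors of $w$.
In both cases,
\begin{equation} \label{late}
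\mbox{every vertex of $N(w)-(P(w)\cup R)$ precedes both vertices of $P(w)$.}
\end{equation}

Let $M$ be the multigraph whose nodes are the pieces and the vertices outside $R$.
For each $w$ with $\deg(w)>r$, it has one edge $e_w$ joining the nodes that represent the two vertices of $P(w)$.
So $e_w$ is a loop if $P(w)$ lies in one piece.
Orient $M$ as in Lemma \ref{orient}.
Let $s(w)$ be the vertex of $P(w)$ at the head of $e_w$, where either vertex may be taken if $e_w$ is a loop.

We can now define our selection.
If $\deg(w)\leq r$, then $S(w)=N(w)$.
If $\deg(w)>r$, then $S(w)$ consists of $s(w)$ and any $r-1$ vertices of $N(w)-P(w)$.

\begin{lemma} \label{outside}
Every vertex $u\notin R$ is preceded by at most $(r-1)\deg(u)$ of its neighbors in $G_S$.
\end{lemma}

\begin{pf}
For $w\in N(u)$, let $c(w)$ be the number of vertices of $D(u,w)$ that precede $u$.
Put $\epsilon(w)=1$ if $\deg(w)>r$ and $u=s(w)$, put $\epsilon(w)=-1$ if $\deg(w)>r$ and $u\in P(w)-\{s(w)\}$, and put $\epsilon(w)=0$ otherwise.
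Then
\[
\sum_{w\in N(u)}\epsilon(w)=d^-(u)-d^+(u).
\]
If $u\neq\rho$, then let $p$ be a neighbor of $u$ that is closer to $\rho$ than $u$ is.
We claim that $c(w)\leq r-1+\epsilon(w)$ for every $w\in N(u)$, with strict inequality for $w=p$.

Suppose first that $\deg(w)=r$.
Then $w$ follows $u$, so $c(w)\leq r-1$.
If $w=p$, then $w\neq\rho$, so $w$ has a neighbor $q$ that is closer to $\rho$ than $w$ is.
This vertex belongs to $D(u,w)$, and it follows $u$ whether or not it is in $R$.
Hence $c(w)\leq r-2$.

Now suppose that $\deg(w)\neq r$, and let $t$ be the number of vertices of $D(u,w)-\{w\}$ that precede $u$.
If $\deg(w)<r$, then $t\leq r-2$.
If $\deg(w)>r$, then there are three possibilities.
When $u=s(w)$, we have $t\leq r-1$.
When $u\in S(w)-\{s(w)\}$, we have $u\notin P(w)$, so $s(w)$ follows $u$ by (\ref{late}), and $t\leq r-2$.
When $u\notin S(w)$, we have $t=0\leq r-3$.
Thus $t\leq r-2+\epsilon(w)$ in every case.
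Finally, $c(w)\leq t+1$, and if $w=p$, then $w$ follows $u$ and $c(w)=t$.
This proves the claim.

Summing over $N(u)$, we find that $\sum_w c(w)$ is at most $(r-1)\deg(u)+d^-(u)-d^+(u)$, and that it is smaller than this number when $u\neq\rho$.
The lemma follows from the choice of the orientation.
\end{pf}

\bigskip

It remains to deal with the pieces.
Each vertex in $R$ has at most $r^2$ neighbors in $G_S$, so it is enough to save one color at each of them.
We say that a vertex $z$ of a piece $C$ is {\em light} if it has a neighbor $w$ such that $\deg(w)<r$, or $z\notin S(w)$, or $S(w)$ contains a vertex of a piece later than $C$.
In each case, at most $r-1$ vertices of $D(z,w)$ lie outside the pieces later than $C$.
So a light vertex of $C$ has at most $r^2-1$ neighbors in $G_S$ outside those later pieces.

\begin{lemma} \label{bridge}
If a piece $C$ has no light vertex, then exactly one edge of $G$ joins $C$ to $V(G)-C$.
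\end{lemma}

\begin{pf}
Suppose that $C$ is doubled, and let $w$ be a vertex of degree greater than $r$ with two neighbors in $C$.
Then $P(w)$ lies in $C$ or in a later piece.
In the first case, the vertex of $P(w)-\{s(w)\}$ is light, and in the second case, every neighbor of $w$ in $C$ is light.
So $C$ is not doubled.

Consider an edge $zw$ with $z\in C$ and $w\notin C$.
Since $w\notin R$ and $z$ is not light, we have $\deg(w)>r$ and $z\in S(w)$, and $s(w)$ is not in a piece later than $C$.
Every doubled piece is later than $C$, so $P(w)$ is not contained in a doubled piece.
Therefore no piece contains two neighbors of $w$, and $P(w)$ consists of the last two neighbors of $w$.
If $z\notin P(w)$, then $s(w)$ follows $z$ and so lies in a later piece, a contradiction.
Hence $z\in P(w)\cap S(w)$, that is, $z=s(w)$.

It follows that $zw\mapsto e_w$ is a bijection from the edges of $G$ leaving $C$ to the edges of $M$ incident with $C$, and that each of the latter is a non-loop edge directed into $C$.
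So $d^+(C)=0$, and the number of edges leaving $C$ is $d^-(C)\leq 1$.
At least one edge leaves $C$, because $G$ is connected and $\rho\notin C$.
\end{pf}

\bigskip

\noindent {\bf Proof of Theorem \ref{main}:}
We construct a proper $L$-coloring $f$ of $G_S$.
By Lemma \ref{outside}, the vertices outside $R$ can be colored greedily in order.
We then color the pieces one at a time, in order.
Let $C$ be the current piece.

Suppose that $C$ has a light vertex $z$.
Color $C$ greedily in order of nonincreasing distance from $z$ in $G[C]$.
When we reach a vertex other than $z$, it still has an uncolored neighbor, so at most $r^2-1$ of its neighbors in $G_S$ are colored.
The same bound holds for $z$ because it is light.
So every vertex of $C$ can be colored.

Otherwise, by Lemma \ref{bridge}, a unique edge $zy$ leaves $C$, where $z\in C$.
In $G_S$, the vertex $z$ has at most $r$ neighbors outside $C$, since they all belong to $D(z,y)$.
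Its neighbors inside $C$ belong to the other $r-1$ sets $D(z,w)$, so there are at most $r^2-r$ of them.
Choose a set $A\subseteq L(z)$ of exactly $r^2-r$ colors, none of which is yet used on a neighbor of $z$ in $G_S$.
Let $z'$ be a neighbor of $z$ in $C$.
The only neighbor of $z'$ in $G_S$ outside $C$ is $y$.
Since $r^2>|A|+1$, we can give $z'$ a color in $L(z')-(A\cup\{f(y)\})$.

Now color $C-\{z'\}$ greedily in order of nonincreasing distance from $z$ in $G[C]$.
Let $v\in C-\{z,z'\}$, and let $v'$ be a neighbor of $v$ that is closer to $z$ in $G[C]$.
If $v'\neq z'$, then $v'$ is uncolored when we reach $v$.
If $v'=z'$, then $v$ and $z$ both belong to $S(z')$, and $z$ is uncolored.
So $v$ has an uncolored neighbor in $G_S$ and can be colored.
When we reach $z$, the colors of $A$ appear on at most $r^2-r-1$ of its neighbors in $G_S$, because $f(z')\notin A$.
So some color of $A$ is available for $z$.
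$\Box$

\section{Proof of Theorem \ref{equality}}

We saw in the introduction that the incidence graph of an $S(2,r,(r-1)\Delta+1)$ needs more than $(r-1)\Delta$ colors, so only the converse has to be proved.
We keep the notation $G_S$ and $D(u,w)$, but we construct a different selection.
Lemma \ref{orient} is replaced by the following well-known consequence of Hall's Theorem.

\begin{lemma} \label{choose}
Given a finite indexed family of $g$-element sets, we can choose one element from each set so that an element belonging to $m$ of the sets is chosen at most $\lceil m/g\rceil$ times.
\end{lemma}

\begin{pf}
In the bipartite incidence graph of the family, split each element of degree $m$ into $\lceil m/g\rceil$ copies of degree at most $g$.
Every set still has degree $g$, so Hall's condition holds and some matching covers all the sets.
\end{pf}

\bigskip

Let $r$ and $\Delta$ be as in Theorem \ref{equality}, let $G$ be a connected graph of maximum degree $\Delta$, and let $k=(r-1)\Delta$.
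Put $g=2$ if $r\geq 4$, and $g=3$ if $r=3$.
A vertex is {\em small} if its degree is at most $r+2g-3$, and {\em large} otherwise.
Our assumptions give
\begin{equation} \label{small}
r(r+2g-3)<k,
\end{equation}
since $r(r+1)<(r-1)(r+3)$ for $r\geq 4$, and $18<2\Delta$ for $\Delta\geq 10$.

Let $X$ be the set of large vertices that have a small neighbor, and let $Y$ be the set of the other large vertices.
Order $V(G)$ so that the small vertices come first, then $X$, and then $Y$.
For a large vertex $w$, let $B(w)$ consist of its first $r-2$ neighbors, let $P_1(w)$ consist of its last $g$ neighbors, and let $P_2(w)$ consist of the $g$ neighbors just before those in $P_1(w)$.
These three sets are disjoint because $\deg(w)\geq r-2+2g$.

Apply Lemma \ref{choose} to the family of all the sets $P_i(w)$.
For large $w$, let $S_0(w)$ consist of $B(w)$ and the vertices chosen from $P_1(w)$ and $P_2(w)$.
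For small $w$, let $S_0(w)$ be any $\min\{r,\deg(w)\}$ neighbors of $w$.
We say that a selection $S$ is {\em admissible} if $S(w)\cap Y=S_0(w)\cap Y$ for every vertex $w$, and $S(w)$ contains a small vertex for every $w\in X$.
The selection $S_0$ is admissible, since the first neighbor of each $w\in X$ is small and belongs to $B(w)$.

\begin{lemma} \label{Y}
If $S$ is admissible, then every $u\in Y$ is preceded by fewer than $k$ of its neighbors in $G_S$.
\end{lemma}

\begin{pf}
All neighbors of $u$ are large.
Suppose that $u$ belongs to $m\leq\Delta$ of the sets $P_i(w)$ and is chosen from $s\leq\lceil m/g\rceil$ of them.
If $u$ is chosen from $P_i(w)$, then $|D(u,w)|\leq r$.
If $u\in P_i(w)$ is not chosen, then $u\notin S(w)$ and $|D(u,w)|=1$.

For every other neighbor $w$, at most $r-2$ vertices of $D(u,w)$ precede $u$.
This is clear if $u\notin S(w)$.
Otherwise $u\in B(w)$, so the two vertices chosen from $P_1(w)$ and $P_2(w)$ follow $u$.
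They therefore lie in $Y$, and hence in $S(w)$.

So the number of neighbors of $u$ in $G_S$ that precede $u$ is at most
\[
rs+(m-s)+(r-2)(\Delta-m)=(r-2)\Delta+2s-(r-3)(m-s).
\]
If $r\geq 4$, then $2s-(r-3)(m-s)\leq 3s-m\leq (m+3)/2<\Delta$.
If $r=3$, then $2s\leq 2(m+2)/3<\Delta$.
\end{pf}

\begin{lemma} \label{X}
If $S$ is admissible, then $|D(u,w)\cap X|\leq r-1$ for all $u\in X$ and $w\in N(u)$.
In particular, $G_S[X]$ has maximum degree at most $k$.
\end{lemma}

\begin{pf}
This is clear if $u\notin S(w)$.
Otherwise, $D(u,w)$ contains a vertex outside $X$, namely $w$ if $w\notin X$, and a small vertex of $S(w)$ if $w\in X$.
\end{pf}

\begin{lemma} \label{clique}
Either $G$ is the incidence graph of a Steiner system $S(2,r,k+1)$, or there is an admissible selection $S$ such that $G_S[X]$ does not contain $K_{k+1}$.
\end{lemma}

\begin{pf}
Choose an admissible $S$ for which $G_S[X]$ has as few cliques of size $k+1$ as possible, and suppose that $Z$ is such a clique.
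By Lemma \ref{X}, each $u\in Z$ has degree $\Delta$, and the sets $D(u,w)\cap X$ for $w\in N(u)$ partition $Z-\{u\}$ into parts of size exactly $r-1$.
Since $r-1\geq 2$, every vertex of $Z$ adjacent to a vertex $w$ belongs to $S(w)$.

Let $u\in Z$ and $w\in N(u)$.
If $w\notin X$, then $S(w)$ consists of $r$ vertices of $Z$.
If $w\in X$, then $S(w)$ consists of $r-1$ vertices of $Z$ and one small vertex.
In both cases, $\deg(w)\geq r$ and $S(w)\cap Y=\emptyset$.

Suppose that $\deg(w)>r$.
We claim that $w$ has a neighbor $x\notin S(w)\cup Y$.
If $w$ is small, then it has no neighbor in $Y$, and the claim is clear.
If $w$ is large, then the vertex chosen from $P_1(w)$ is not in $Y$, so $w$ has at most $g-1$ neighbors in $Y$.
It therefore has at least $r+g-1>r$ neighbors outside $Y$, which proves the claim.

Let $S'$ be obtained from $S$ by replacing $u$ with $x$ in $S(w)$.
Then $S'$ is admissible, and $u$ has degree less than $k$ in $G_{S'}[X]$.
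The set $Z$ is still connected in $G_{S'}[X]$, because $Z-\{u\}$ is still a clique and the sets $D(u,w')$ with $w'\neq w$ are unchanged.
By Lemma \ref{X}, every clique of size $k+1$ in $G_{S'}[X]$ is a component of that graph.
Such a clique does not contain $u$, so it is disjoint from $Z$.
But every edge of $G_{S'}[X]$ that is not in $G_S[X]$ has an end in $Z$.
Hence $G_{S'}[X]$ has fewer cliques of size $k+1$ than $G_S[X]$, a contradiction.

So every neighbor $w$ of a vertex of $Z$ has degree $r$.
Thus $w$ is small, and $N(w)=S(w)\subseteq Z$.
Since $G$ is connected, it is bipartite with $Z$ as one side, and all vertices on the other side have degree $r$.
The partition in the first paragraph shows that any two vertices of $Z$ have exactly one common neighbor.
So $G$ is the incidence graph of an $S(2,r,k+1)$.
\end{pf}

\bigskip

\noindent {\bf Proof of Theorem \ref{equality}:}
Suppose that $G$ is not the incidence graph of an $S(2,r,k+1)$, and that all lists have size at least $k$.
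Let $S$ be the selection given by Lemma \ref{clique}.
By Lemma \ref{X} and Theorem \ref{list Brooks}, the graph $G_S[X]$ has a proper $L$-coloring.
By Lemma \ref{Y}, we can extend it greedily to the vertices of $Y$, in order.
By (\ref{small}), every small vertex has fewer than $k$ neighbors in $G_S$, so the small vertices can be colored last.
The result is an $r$-dynamic $L$-coloring of $G$.
$\Box$

\section{Linear-time algorithm}

The proof of Theorem \ref{main} never recolors a vertex, and it translates directly into an algorithm.
We assume that $G$ has an edge and that colors are integers that can be used as array indices.
We read only as much of each list as Theorem \ref{main} requires.

\bigskip

\noindent{\bf Algorithm for finding an $r$-dynamic $L$-coloring}

\noindent{\bf Input:} An integer $r\geq 3$, and a graph $G$ with lists $L$ satisfying the hypotheses of Theorem \ref{main}.

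\noindent{\bf Output:} An $r$-dynamic $L$-coloring of $G$.

\noindent{\bf Running time:} $O(r|E(G)|)$.

\noindent{\bf Description:}
Choose a vertex $\rho$ whose degree is not $r$, and compute the distances from $\rho$ by breadth-first search.
Find the pieces, and scan the neighbors of each vertex of degree greater than $r$ to mark the doubled ones.
Form the order of Section 2, and scan these neighborhoods again to find the pairs $P(w)$.

Build $M$, orient it as in Lemma \ref{orient}, and form the sets $S(w)$ and the graph $G_S$.
Color the vertices outside $R$ greedily in order.
For each piece in turn, find a light vertex or, if there is none, the unique edge leaving the piece.
Then color the piece as in the proof of Theorem \ref{main}.

\noindent{\bf End of Description}

\bigskip

Correctness was proved in Section 2.
The multigraph $M$ has at most $|V(G)|$ nodes and at most $|V(G)|$ edges, so it can be oriented in time $O(|V(G)|)$.
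Both the number of edges of $G_S$ and the total size of the lists that we read are $O(r|E(G)|)$.
Each of the remaining steps examines every edge of $G_S$ and every list entry a bounded number of times.
So the algorithm runs in linear time for each fixed $r$.

\end{document}
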